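# The subsonic limit of the Zakharov system in the energy-critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $d=4$, solutions of the Zakharov system are shown to converge, as the ion sound speed tends to infinity, to those of the energy-critical focusing Schrödinger equation plus an initial layer. The convergence holds in the energy norm, for data of arbitrary size, with no symmetry and no uniform bound on the mass. It is uniform on every time interval, bounded or not, on which the limit has finite scattering norm, and the scattering states converge as well. The regularity cannot be raised. In dimension $d=3$, convergence is extended from bounded time intervals to the whole real line.

## 1. Introduction

The envelope $u:\mathbb R^{1+d}\to\mathbb C$ of a Langmuir wave in a plasma and the deviation $v:\mathbb R^{1+d}\to\mathbb R$ of the ion density from equilibrium are coupled through the Zakharov system [23]
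$$
i\partial_tu+\Delta u=vu,\qquad \alpha^{-2}\partial_t^2v-\Delta v=\Delta|u|^2 .
$$
Here $\alpha>0$ is the ion sound speed. With $V=v-i\alpha^{-1}|\nabla|^{-1}\partial_tv$, the system becomes
$$
i\partial_tu+\Delta u=\operatorname{Re}(V)u,\qquad i\partial_tV+\alpha|\nabla|V=-\alpha|\nabla||u|^2 .\tag{1.1}
$$
It conserves the mass $\|u\|_{L^2}^2$ and the energy
$$
E_Z(u,V)=E_S(u)+\tfrac14\big\|V+|u|^2\big\|_{L^2}^2,\qquad E_S(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx .
$$

In the subsonic limit $\alpha\to\infty$ one expects $V\approx-|u|^2$, which leads to the focusing cubic nonlinear Schrödinger equation (NLS)
$$
i\partial_t\varphi+\Delta\varphi=-|\varphi|^2\varphi .\tag{1.2}
$$
If the data $(u,V)(0)=(f,g)$ have $h:=g+|f|^2\neq0$, one also expects an initial layer $e^{i\alpha t|\nabla|}h$.

The limit was first justified by Schochet and Weinstein [22] for smooth data. Initial layers and rates were treated in [1, 21], and uniform well-posedness in weighted spaces in [18]. The closest result to ours is that of Masmoudi and Nakanishi [19]. They proved convergence in the energy space for $d=3$, on compact subintervals of the lifespan of $\varphi$. The recent work [15] develops a uniform local theory, again for $d=3$. These results are local in time and subcritical with respect to the scaling of (1.2).

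In dimension $d=4$ the equation (1.2) is energy-critical. For fixed $\alpha$, the system (1.1) is by now well understood there. Small data were treated in [2], and the sharp local theory is due to Candy, Herr and Nakanishi [5]. Below the ground state, global existence was proved in [13, 6] and scattering in [13, 7]. These results do not give uniformity in $\alpha$, since rescaling to $\alpha=1$ multiplies the mass by $\alpha^2$. To our knowledge, convergence in the energy space has remained open for $d=4$, even for small data and short times. So has convergence on unbounded time intervals, for $d=3$ as well as $d=4$.

This paper settles the four-dimensional problem, and obtains convergence for all times in dimension three. Let $\mathcal H$ be one of $\dot H^1(\mathbb R^4)$, $H^1(\mathbb R^4)$, $H^1(\mathbb R^3)$. We consider a closed, possibly unbounded, interval $I\ni0$ and a solution of (1.2) with
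$$
\varphi\in C(I,\mathcal H)\cap L^{d+2}_{t,x}(I\times\mathbb R^d),\qquad f:=\varphi(0).\tag{1.3}
$$
Thus $I$ may be any compact subinterval of the lifespan of $\varphi$, and $I=\mathbb R$ is allowed if $\varphi$ scatters. If $\pm\infty$ is an endpoint of $I$, we write $f_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}\varphi(t)$. Throughout, $\alpha_n\to\infty$, and $(u_n,V_n)$ is the solution of (1.1) with speed $\alpha_n$ and data $(f_n,g_n)\in H^1\times L^2$.

Our first main result is the following.

**Theorem 1.1.** *Let $d=4$, let $\varphi$ satisfy (1.3), and let $g\in L^2$ and $h=g+|f|^2$. Suppose that $(f_n,g_n)\to(f,g)$ in $\mathcal H\times L^2$. Then, for large $n$, the solution $(u_n,V_n)$ exists on $I$, and*
$$
\sup_{t\in I}\Big(\|u_n(t)-\varphi(t)\|_{\mathcal H}+\big\|V_n(t)+|\varphi(t)|^2-e^{i\alpha_nt|\nabla|}h\big\|_{L^2}\Big)\longrightarrow0 .\tag{1.4}
$$
*If $\pm\infty$ is an endpoint of $I$, then for large $n$ the limit*
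$$
(f_{n,\pm},g_{n,\pm})=\lim_{t\to\pm\infty}\big(e^{-it\Delta}u_n(t),\,e^{-i\alpha_nt|\nabla|}V_n(t)\big)
$$
*exists in $H^1\times L^2$, and $(f_{n,\pm},g_{n,\pm})\to(f_\pm,h)$ in $\mathcal H\times L^2$.*

For $\mathcal H=\dot H^1$ the masses of the $f_n$ may be unbounded, so $\varphi$ may be the ground state $W\notin L^2$. By Dodson's theorem [10], we may take $I=\mathbb R$ whenever $E_S(f)<E_S(W)$ and $\|\nabla f\|_{L^2}<\|\nabla W\|_{L^2}$, with *arbitrary* $g\in L^2$.

By scaling, the theorem also applies to the system with $\alpha=1$. If $f\in H^1$ generates a scattering solution of (1.2) and $g\in L^2$, then the data $(\lambda f(\lambda x),\lambda^2g(\lambda x))$ scatter for all small $\lambda$. These data can lie arbitrarily far above the ground state energy.

Our second main result concerns the physical dimension.

**Theorem 1.2.** *Let $d=3$ and let $\varphi$ satisfy (1.3). Suppose that $f_n\to f$ in $H^1$ and that $g_n$ is bounded in $L^2$. Then, for large $n$, the solution $(u_n,V_n)$ exists on $I$, and*
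$$
\sup_{t\in I}\|u_n(t)-\varphi(t)\|_{H^s}\longrightarrow0\qquad\text{for all }0\le s<1 .
$$
*Suppose moreover that $g_n\to g$ in $L^2$, and let $h=g+|f|^2$. If $h=0$, then (1.4) holds. If $h\ne0$, then (1.4) holds with the supremum restricted to $|t|\le\tau_n$, for any sequence $\tau_n$ with $\log(2+\tau_n)=o(\alpha_n)$.*

Here $I=\mathbb R$ is allowed for all $f$ in the potential well of the ground state, by [11]. For $d=3$ we do not prove that $(u_n,V_n)$ scatters, and we do not know whether the restriction $|t|\le\tau_n$ is needed.

For $d=4$ and wave data in $L^2$, the system (1.1) is well-posed in $H^s\times L^2$ for $\frac12\le s\le2$, see [5]. The limit equation is supercritical for $s<1$. The next result shows that convergence fails for $s>1$.

**Theorem 1.3.** *Let $d\in\{3,4\}$. There exist $f\in\mathcal S$, $g\in L^2$, $\alpha_n\to\infty$ and $t_n\to0$ such that the solutions with the fixed data $(f,g)$ satisfy*
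$$
\sup_{0\le t\le t_n}\|u_n(t)\|_{H^s}\longrightarrow\infty\qquad\text{for every }s>1 .
$$

The main obstruction is a resonance. The product of a free wave of frequency $\lambda$ and a Schrödinger wave of low frequency has temporal frequency about $\alpha\lambda$. This meets the paraboloid when $\lambda\approx\alpha$, and it is the source of Theorem 1.3. The resonance, and the use of energy conservation to get past it, appear in [19]. There the remaining terms are handled by subcritical estimates on a bounded interval, which are not available here.

We therefore do not estimate $u_n-\varphi$ in any Strichartz space. Instead we prove that the errors are asymptotically orthogonal to $\varphi$ and to the initial layer, uniformly in time. Conservation of energy then forces them to vanish. Weak limits and conservation laws were combined in a similar way for final state problems in [20, 14].

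The orthogonality requires us to integrate the nonlinearities against smooth free solutions over unbounded time intervals, using only the energy. But the energy only places $vu$ and $\nabla|u|^2$ in $L^{4/3}_x$. In $L^4(\mathbb R^4)$, free Schrödinger and wave solutions decay like $t^{-1}$ and $t^{-3/4}$, and neither rate is integrable.

We overcome this with the key idea of [5]. In place of a normal form transformation, one measures a product differently at different *temporal* frequencies, and uses the equations to control each factor away from its characteristic surface. In [5] this confines a loss of regularity to harmless temporal frequencies. Here it confines a loss of integrability: at the temporal frequencies which a free solution can detect, both nonlinearities lie in $L^1_x$, uniformly in $\alpha$ and in the mass.

Finally, a bound on the energy norm does not continue a solution in the critical dimension. For this we again follow [5] and treat the large part of the wave as a potential. This gives a continuation and scattering criterion whose threshold is independent of $\alpha$.

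### 1.1. Outline of the paper

Section 2 contains notation, linear estimates and the local theory. The uniform bilinear estimates are proved in Sections 3 and 4, and the continuation criterion in Section 5. In Section 6 we show that the energy decouples. The three theorems are proved in Section 7.

## 2. Notation and Preliminaries

We write $v=\operatorname{Re}V$, $N=V+|u|^2$ and $\langle a,b\rangle=\int a\bar b\,dx$. In all cases $\mathcal H\subset L^4$.

### 2.1. Fourier multipliers

Fix a real even $\chi\in C_0^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and set
$$
P_{\le\lambda}=\chi(|\nabla|/\lambda),\qquad P^{(t)}_{\le L}=\chi(|\partial_t|/L),\qquad P_{>\lambda}=1-P_{\le\lambda},\qquad P^{(t)}_{>L}=1-P^{(t)}_{\le L}.
$$
These operators commute with complex conjugation and are bounded on every $L^p_tL^q_x$. So is any multiplier with symbol in $H^3(\mathbb R^{1+d})$, since its kernel is integrable. We have
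$$
\|P^{(t)}_{>L}F\|_{L^p_tL^q_x}\lesssim L^{-1}\|\partial_tF\|_{L^p_tL^q_x}.\tag{2.1}
$$
If $J=[t_1,t_2]$ and $\eta=P^{(t)}_{\le L}\mathbf 1_J$, then
$$
|\eta(t)|+L^{-1}|\eta'(t)|\lesssim\langle L\operatorname{dist}(t,J)\rangle^{-2},\qquad|\mathbf 1_J(t)-\eta(t)|\lesssim\sum_{j=1,2}\langle L(t-t_j)\rangle^{-2}.\tag{2.2}
$$

Let $\mathcal S_0$ be the space of functions with Fourier transform in $C_0^\infty(\mathbb R^d\setminus\{0\})$. An *annular multiplier* is a spatial multiplier $P$ with real symbol in $C_0^\infty(\mathbb R^d\setminus\{0\})$.

### 2.2. Duhamel formulae and linear estimates

For $\psi\in\mathcal S_0$ and $2\le p\le\infty$, stationary phase gives
$$
\|e^{it\Delta}\psi\|_{L^p}\lesssim_\psi\langle t\rangle^{-d(\frac12-\frac1p)},\qquad\|e^{it|\nabla|}\psi\|_{L^p}\lesssim_\psi\langle t\rangle^{-(d-1)(\frac12-\frac1p)}.\tag{2.3}
$$
Let $\mathcal I[F](t)=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'$. For $d=4$, the endpoint Strichartz estimate [16] reads
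$$
\|e^{it\Delta}f+\mathcal I[F]\|_{L^\infty_tL^2_x\cap L^2_tL^4_x}\lesssim\|f\|_{L^2}+\|F\|_{L^2_tL^{4/3}_x}.\tag{2.4}
$$
As in [5], forcing terms with small temporal frequency can instead be placed in $L^2_{t,x}$.

**Lemma 2.1.** *Let $d=4$, and let $F$ have spatial frequencies in $\{\lambda/2\le|\xi|\le2\lambda\}$. Then*
$$
\|\mathcal I[F]\|_{L^2_tL^4_x}\lesssim\lambda^{-1}\|F\|_{L^2_{t,x}}+\lambda^{-2}\|\partial_tF\|_{L^2_tL^{4/3}_x}.
$$

*Proof.* Let $L=\lambda^2/16$. The contribution of $P^{(t)}_{>L}F$ is bounded by (2.1) and (2.4).

On the Fourier support of $P^{(t)}_{\le L}F$ we have $\tau+|\xi|^2\ge\lambda^2/8$. Hence $z=(i\partial_t+\Delta)^{-1}P^{(t)}_{\le L}F$ satisfies $\|z\|_{L^2_{t,x}}\lesssim\lambda^{-2}\|F\|_{L^2_{t,x}}$. Bernstein's inequality in $t$ and in $x$ gives
$$
\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^2_tL^4_x}\lesssim\lambda^{-1}\|F\|_{L^2_{t,x}}.
$$
Since $\mathcal I[P^{(t)}_{\le L}F]=z-e^{it\Delta}z(0)$, the claim follows from (2.4). ∎

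### 2.3. Local theory

The map $(u,V)\mapsto(\alpha^{-1}u,\alpha^{-2}V)(\alpha^{-2}t,\alpha^{-1}x)$ reduces (1.1) to $\alpha=1$. Hence the following known results hold for each fixed $\alpha>0$.

**Theorem 2.2.** *Let $d\in\{3,4\}$. For data in $H^1\times L^2$, the system (1.1) is locally well-posed. The solutions are continuous in $H^1\times L^2$ and conserve mass and energy. Suppose that a solution is bounded in $H^1\times L^2$ on $[0,T)$.*

1. *([3, 12]) If $d=3$ and $T<\infty$, the solution extends beyond $T$.*
2. *([5, Theorems 7.6, 7.7, 8.1 and §9.2]) If $d=4$, then $u\in L^2_{t,\mathrm{loc}}W^{1/2,4}_x$. If $u\in L^2_t([0,T),W^{1/2,4}_x)$, where $T\le\infty$, then $(e^{-it\Delta}u,e^{-i\alpha t|\nabla|}V)$ converges in $H^1\times L^2$ as $t\to T$. In particular, the solution then extends beyond $T$ if $T<\infty$.*

We also use standard facts about (1.2), see [8, 17]. Under (1.3), the solution $\varphi$ is bounded in $\mathcal H$. It conserves $E_S$, and also the mass if $\mathcal H=H^1$. The limits $f_\pm$ exist in $\mathcal H$ at the infinite endpoints of $I$. By (2.3) and density, $\|\varphi(t)\|_{L^4}\to0$ at such an endpoint. If $d=4$, then $\varphi\in L^4_tL^8_x(I\times\mathbb R^4)$.

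### 2.4. Extension in time

In Sections 3, 4 and 6, a solution on a compact interval $[0,T]$ is extended to $\mathbb R$ by the free evolutions. Then, on all of $\mathbb R^{1+d}$,
$$
(i\partial_t+\Delta)u=\mathbf 1_{[0,T]}vu,\qquad(i\partial_t+\alpha|\nabla|)V=-\alpha|\nabla|\mathbf 1_{[0,T]}|u|^2,\qquad\partial_t|u|^2=-2\nabla\cdot\operatorname{Im}(\bar u\nabla u).\tag{2.5}
$$
In Sections 3 and 4 we take $d\in\{3,4\}$ and assume that the extension satisfies
$$
\|\nabla u\|_{L^\infty_tL^2_x}+\|u\|_{L^\infty_tL^4_x}+\|V\|_{L^\infty_tL^2_x}\le M .\tag{2.6}
$$
There, implicit constants may depend on $M$ and on the fixed multipliers, parameters and test functions. They do not depend on $\alpha$, on $T$, or on the mass.

## 3. Bilinear estimates for the Schrödinger nonlinearity

By (2.6), the product $vu$ is bounded in $L^\infty_tL^{4/3}_x$. Its slowly oscillating part is more integrable.

**Proposition 3.1.** *Let $P$ be an annular multiplier and $L>0$. For $\alpha\ge\alpha_0(P,L)$,*
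$$
\|P^{(t)}_{\le L}P(vu)\|_{L^\infty_tL^1_x}\lesssim1 .
$$

*Proof.* Let the symbol of $P$ be supported in $\{8r\le|\xi|\le R\}$. Decompose
$$
u=a+b+c,\qquad a=P^{(t)}_{\le L}P_{\le r}u,\qquad b=P^{(t)}_{>L}P_{\le r}u,\qquad c=P_{>r}u .
$$

We have $\|c\|_{L^\infty_tL^2_x}\lesssim1$. By (2.5) and Bernstein's inequality,
$$
\partial_tP_{\le r}u=i\Delta P_{\le r}u-iP_{\le r}(\mathbf 1_{[0,T]}vu)
$$
is bounded in $L^\infty_tL^2_x$. Hence so is $b$, by (2.1). It follows that $\|v(b+c)\|_{L^\infty_tL^1_x}\lesssim1$.

For the remaining term, choose an annular multiplier $\widetilde P$ with even symbol $\tilde p$, supported in $\{|\xi|\ge r\}$ and equal to $1$ on $\{6r\le|\xi|\le R+2r\}$. The Fourier support of $a$ gives
$$
P^{(t)}_{\le L}P(va)=P^{(t)}_{\le L}P\big(a\operatorname{Re}P^{(t)}_{\le4L}\widetilde PV\big).
$$
Suppose that $\alpha r\ge16L$. Then $|\tau|\le\alpha|\xi|/2$ on the Fourier support of $P^{(t)}_{\le4L}\widetilde PV$. By (2.5), this function is obtained from $\mathbf 1_{[0,T]}\nabla|u|^2$ by the multiplier
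$$
\chi\Big(\frac{\tau}{4L}\Big)\,\tilde p(\xi)\,\frac{\alpha|\xi|}{\tau-\alpha|\xi|}\,\frac{-i\xi}{|\xi|^2},
$$
which is bounded in $C_0^\infty$ uniformly in $\alpha$. Therefore
$$
\|P^{(t)}_{\le4L}\widetilde PV\|_{L^\infty_tL^{4/3}_x}\lesssim\|\nabla|u|^2\|_{L^\infty_tL^{4/3}_x}\lesssim1 .
$$
Since $a$ is bounded in $L^\infty_tL^4_x$, Hölder's inequality completes the proof. ∎

**Corollary 3.2.** *Let $\psi\in\mathcal S_0$ and $\alpha\ge\alpha_0(\psi)$. For $1\le t_1\le t_2\le T$,*
$$
\big|\langle e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1),\psi\rangle\big|\lesssim t_1^{-1/2}.
$$

*Proof.* Let $\Psi=e^{it\Delta}\psi$, $J=[t_1,t_2]$ and $\eta=P^{(t)}_{\le1}\mathbf 1_J$. The left hand side equals $|\int\mathbf 1_J\langle vu,\Psi\rangle\,dt|$.

We have $\eta\Psi=P^{(t)}_{\le L}P(\eta\Psi)$ for some $L$ and some annular multiplier $P$ which depend only on $\psi$. Proposition 3.1, (2.2) and (2.3) give
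$$
\Big|\int\eta\,\langle vu,\Psi\rangle\,dt\Big|\lesssim\int|\eta(t)|\,\|\Psi(t)\|_{L^\infty}\,dt\lesssim\int|\eta(t)|\langle t\rangle^{-3/2}\,dt\lesssim t_1^{-1/2}.
$$
For the remainder, the $L^{4/3}_x$ bound on $vu$ suffices:
$$
\int|\mathbf 1_J-\eta|\,|\langle vu,\Psi\rangle|\,dt\lesssim\sum_{j=1,2}\int\langle t-t_j\rangle^{-2}\langle t\rangle^{-3/4}\,dt\lesssim t_1^{-3/4}.\qquad∎
$$

## 4. Bilinear estimates for the wave nonlinearity

A free wave of fixed spatial frequency only detects temporal frequencies of size $\alpha$. There the density $|u|^2$ is both integrable and small.

**Proposition 4.1.** *Let $P$ be an annular multiplier and $\kappa>0$. For $\alpha\ge\alpha_0(P,\kappa)$,*
$$
\|P^{(t)}_{>\kappa\alpha}P|u|^2\|_{L^\infty_tL^1_x}\lesssim\alpha^{-1}.
$$

*Proof.* Let $L=\kappa\alpha$ and $\mu=\sqrt L/8$. Decompose
$$
u=a+b+c,\qquad a=P^{(t)}_{\le L/8}P_{\le\mu}u,\qquad b=P^{(t)}_{>L/8}P_{\le\mu}u,\qquad c=P_{>\mu}u .
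$$
All three terms are bounded in $L^\infty_tL^4_x$. The temporal frequencies of $|a|^2$ are at most $L/2$, so $P^{(t)}_{>L}|a|^2=0$.

**Case 1: terms containing $b$.** On the Fourier support of $b$ we have $|\tau|\ge L/8$ and $|\xi|^2\le L/16$. By (2.5), $b$ is obtained from $\mathbf 1_{[0,T]}vu$ by the multiplier
$$
-\frac{(1-\chi(8\tau/L))\,\chi(|\xi|/\mu)}{\tau+|\xi|^2}.
$$
After the substitution $(\tau,\xi)\mapsto(L\tau,\sqrt L\xi)$, this is $L^{-1}$ times a fixed function in $H^3(\mathbb R^{1+d})$. Hence $\|b\|_{L^\infty_tL^{4/3}_x}\lesssim L^{-1}$. Every product containing $b$ is therefore $O(L^{-1})$ in $L^\infty_tL^1_x$.

**Case 2: the remaining terms containing $c$.** We have $\|c\|_{L^\infty_tL^2_x}\lesssim\mu^{-1}$, so $|c|^2$ is $O(\mu^{-2})$ in $L^\infty_tL^1_x$.

If $\alpha$ is large, the symbol of $P$ is supported in $\{|\xi|<\mu/2\}$. Then $P(a\bar c)=P(\bar c\,P_{>\mu/4}a)$, and $\|P_{>\mu/4}a\|_{L^\infty_tL^2_x}\lesssim\mu^{-1}$. This term is again $O(\mu^{-2})$, and so is $P(\bar ac)$.

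Since $\mu^2\approx L\approx\alpha$, the proof is complete. ∎

**Corollary 4.2.** *Let $\phi\in\mathcal S_0$ and $\alpha\ge\alpha_0(\phi)$. Then*
$$
\big|\langle e^{-i\alpha T|\nabla|}N(T)-N(0),\phi\rangle\big|\lesssim\begin{cases}\alpha^{-1}&\text{if }d=4,\\ \alpha^{-1}\log(2+\alpha T)&\text{if }d=3.\end{cases}
$$

*Proof.* Let $\Phi=e^{i\alpha t|\nabla|}\phi$ and $J=[0,T]$. On $J$ we have $\partial_tN=i\alpha|\nabla|N+\partial_t|u|^2$. Hence the left hand side equals $|\int\mathbf 1_J\langle\partial_t|u|^2,\Phi\rangle\,dt|$.

Choose $\kappa>0$ with $|\xi|\ge8\kappa$ on the support of $\widehat\phi$, and let $\eta=P^{(t)}_{\le\kappa\alpha}\mathbf 1_J$. By (2.2) and the last identity in (2.5),
$$
\int|\mathbf 1_J-\eta|\,|\langle\partial_t|u|^2,\Phi\rangle|\,dt\lesssim\alpha^{-1}\|\bar u\nabla u\|_{L^\infty_tL^{4/3}_x}\|\nabla\Phi\|_{L^\infty_tL^4_x}\lesssim\alpha^{-1}.
$$

The function $\eta\Phi$ has temporal frequencies $|\tau|\ge6\kappa\alpha$. Thus $\eta\Phi=P^{(t)}_{>\kappa\alpha}P(\eta\Phi)$ for an annular multiplier $P$ depending only on $\phi$. Proposition 4.1, (2.2) and (2.3) give
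$$
\Big|\int\eta\,\langle\partial_t|u|^2,\Phi\rangle\,dt\Big|\lesssim\alpha^{-1}\|\partial_t(\eta\Phi)\|_{L^1_tL^\infty_x}\lesssim\int\langle\alpha\operatorname{dist}(t,J)\rangle^{-2}\langle\alpha t\rangle^{-\frac{d-1}2}\,dt .
$$
The last integral obeys the stated bound. ∎

## 5. A continuation and scattering criterion

The next result is a variant of the estimates for large wave potentials in [5, §7.1] and [2]. Its hypotheses involve only two scale-invariant norms of the potential, so the threshold does not depend on $\alpha$.

**Proposition 5.1.** *Let $d=4$. There is an absolute constant $\delta_0>0$ with the following property. Let $\alpha>0$ and $0<T\le\infty$, and let $(u,V)$ be a solution of (1.1) which is bounded in $H^1\times L^2$ on $[0,T)$. Suppose that, on $[0,T)$,*
$$
v=v'+v'',\qquad\|v'\|_{L^\infty_tL^2_x}\le\delta_0,\qquad v''\in L^2_tL^4_x .
$$
*Then $u\in L^2_t([0,T),W^{1/2,4}_x)$, so the conclusions of Theorem 2.2 (2) hold.*

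*Proof.* By scaling we may take $\alpha=1$. We also take $\delta_0\le1$. Let $T_0=\min\{T/2,1\}$ and work on $J=[0,T']$, where $T_0\le T'<T$. In this proof implicit constants are absolute, while $C_*$ denotes constants which may depend on the solution, but not on $T'$ or on the frequency.

By (2.4),
$$
\|u\|_{L^2_tL^4_x}\lesssim\|u(0)\|_{L^2}+\delta_0\|u\|_{L^2_tL^4_x}+\|v''\|_{L^2_tL^4_x}\|u\|_{L^\infty_tL^2_x}.
$$
For small $\delta_0$ this gives
$$
\|u\|_{L^2_tL^4_x}\le C_*.\tag{5.1}
$$

Let $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for dyadic $\lambda\ge2$. Define
$$
c_\lambda=\|P_\lambda u\|_{L^2_tL^4_x},\qquad b_\lambda=\sum_{\mu}\min\{1,\mu/\lambda\}\,c_\mu,\qquad B_\lambda=\delta_0b_\lambda+C_*\lambda^{-1}.
$$
We claim that
$$
c_\lambda\lesssim B_\lambda .\tag{5.2}
$$
For $\lambda<16$ this follows from (5.1). Let $\lambda\ge16$, and write $u_{lo}=P_{\le\lambda/16}u$ and $u_{hi}=u-u_{lo}$. Then
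$$
P_\lambda(vu)=P_\lambda(vu_{hi})+F,\qquad F=P_\lambda(u_{lo}P_{\le4\lambda}v).
$$

We have
$$
\|u_{hi}\|_{L^2_tL^4_x}+\lambda^{-1}\|u_{lo}\|_{L^2_tL^\infty_x}\lesssim b_\lambda,\qquad\lambda\|u_{hi}\|_{L^\infty_tL^2_x}+\|u_{lo}\|_{L^\infty_tL^4_x}\le C_* .
$$
Pairing the first two norms with $v'$, and the last two with $v''$, we obtain
$$
\|vu_{hi}\|_{L^2_tL^{4/3}_x}+\lambda^{-1}\|vu_{lo}\|_{L^2_{t,x}}+\lambda^{-1}\|F\|_{L^2_{t,x}}\lesssim B_\lambda .\tag{5.3}
$$

Next we bound $\partial_tF$. The Schrödinger equation, Bernstein's inequality and (5.3) give
$$
\|\partial_tu_{lo}\|_{L^2_tL^4_x}\lesssim\lambda^2(b_\lambda+B_\lambda),\qquad\|\partial_tu_{lo}\|_{L^\infty_tL^2_x}\le C_*\lambda .
$$
The identity $\partial_tv=-|\nabla|\operatorname{Im}V$ gives $\|\partial_tP_{\le4\lambda}v\|_{L^\infty_tL^2_x}\le C_*\lambda$. Splitting $v=v'+v''$ again and using (5.1), we find
$$
\|\partial_tF\|_{L^2_tL^{4/3}_x}\lesssim\delta_0\lambda^2(b_\lambda+B_\lambda)+C_*\lambda\lesssim\lambda^2B_\lambda .\tag{5.4}
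$$

Extend $F$ by even reflection across the endpoints of $J$. Multiply it by a piecewise linear cutoff which equals $1$ on $J$ and vanishes at distance $T_0$ from $J$. Since $\|F\|_{L^2_tL^{4/3}_x}\le C_*$ by (5.1), the extension satisfies the bounds for $F$ in (5.3) and (5.4) on $\mathbb R$. Lemma 2.1 now bounds $\mathcal I[F]$ in $L^2_tL^4_x$ by a multiple of $B_\lambda$. The free solution and $\mathcal I[P_\lambda(vu_{hi})]$ are bounded by (2.4) and (5.3). This proves (5.2).

For $R\ge1$, let $\omega_\lambda=\min\{\lambda^{3/4},R\lambda^{1/2}\}$ and $A=\sup_\lambda\omega_\lambda c_\lambda$. Then $A$ is finite, because $u\in L^2_t(J,W^{1/2,4}_x)$. Moreover,
$$
\omega_\lambda b_\lambda\le A\sum_{\mu\le\lambda}(\mu/\lambda)^{1/4}+A\sum_{\mu>\lambda}(\lambda/\mu)^{1/2}\lesssim A .
$$
Hence (5.2) gives $A\lesssim\delta_0A+C_*$, and so $A\le C_*$ if $\delta_0$ is small. Letting $R\to\infty$ and $T'\to T$, we obtain $c_\lambda\le C_*\lambda^{-3/4}$ on $[0,T)$. Therefore $\sum_\lambda\lambda^{1/2}c_\lambda<\infty$, as required. ∎

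## 6. Decoupling of the energy

Let $\varphi$ satisfy (1.3), and write $w_n=u_n-\varphi$.

**Proposition 6.1.** *There is an absolute constant $\delta_1>0$ such that the following holds. Let $0\le T_n\in I$. Suppose that the solutions $(u_n,V_n)$ exist on $[0,T_n]$, are uniformly bounded there in $\mathcal H\times L^2$, and satisfy $f_n\to f$ in $\mathcal H$. If $d=4$, suppose also that $\|w_n(t)\|_{L^4}\le\delta_1$ on $[0,T_n]$. Then*
$$
E_S(u_n(T_n))=E_S(f)+E_S(w_n(T_n))+o(1).\tag{6.1}
$$
*If $\mathcal H=H^1$, then in addition $\|w_n(T_n)\|_{L^2}\to0$.*

*Proof.* It suffices to prove the claims along a subsequence of any given subsequence. We may thus assume that $T_n\to T_*\in[0,\infty]$. Extend the solutions as in Section 2.4, so that (2.6) holds uniformly in $n$.

**Step 1: the weak limit.** For each ball $B$, the functions $u_n$ are bounded in $L^\infty_tH^1(B)$, and $\partial_tu_n$ is bounded in $L^\infty_tH^{-1}(B)$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C_{\mathrm{loc}}(\mathbb R,L^3_{\mathrm{loc}})$ to some $\tilde u$. The limit is bounded and weakly continuous in $\mathcal H$, and $u_n(t_n)\rightharpoonup\tilde u(t)$ in $\mathcal H$ whenever $t_n\to t$.

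On $(0,T_n)$ we have
$$
|\nabla|N_n=-i\alpha_n^{-1}\partial_tV_n,\qquad i\partial_tu_n+\Delta u_n+|u_n|^2u_n=\operatorname{Re}(N_n)u_n .
$$
We test the first identity against $C_0^\infty(0,T_*)\otimes\mathcal S_0$. As $N_n$ is bounded in $L^\infty_tL^2_x$, this shows that $N_n\rightharpoonup0$ in $L^2_{t,x}$ on compact subintervals of $(0,T_*)$. Since $u_n$ converges strongly in $L^3_{\mathrm{loc}}$, we may pass to the limit in the second identity. Thus $\tilde u$ solves (1.2) on $(0,T_*)$, with $\tilde u(0)=f$.

**Step 2: identification of the limit.** We use the standard uniqueness argument, compare [9, §16]. The difference $w=\tilde u-\varphi$ solves $(i\partial_t+\Delta)w=F$, where $F\in L^\infty_tL^{4/3}_x$ and $|F|\lesssim|w|^3+|\varphi|^2|w|$. Suppose that $w(t_0)=0$ for some $0\le t_0<T_*$, and work on a short interval $J=[t_0,t_0+\sigma]$.

If $d=4$, then $\|w\|_{L^\infty_tL^4_x}\le\delta_1$. By (2.4), the norm of $w$ in $L^\infty_tL^2_x\cap L^2_tL^4_x$ is finite, and
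$$
\|w\|_{L^\infty_tL^2_x\cap L^2_tL^4_x}\lesssim\delta_1^2\|w\|_{L^2_tL^4_x}+\|\varphi\|^2_{L^4_tL^8_x(J\times\mathbb R^4)}\|w\|_{L^\infty_tL^2_x}.
$$
If $d=3$, the Strichartz estimate for the admissible pair $(\frac83,4)$ gives
$$
\|w\|_{L^{8/3}_tL^4_x}\lesssim\sigma^{1/4}\big(\|w\|_{L^\infty_tL^4_x}+\|\varphi\|_{L^\infty_tL^4_x}\big)^2\|w\|_{L^{8/3}_tL^4_x}.
$$
In both cases $w=0$ on $J$, provided $\delta_1$ and $\sigma$ are small. By weak continuity, $\tilde u(t)=\varphi(t)$ for all finite $t\in[0,T_*]$.

**Step 3: orthogonality.** We claim that
$$
\langle\nabla w_n(T_n),\nabla\varphi(T_n)\rangle\to0,\qquad\|u_n(T_n)\|_{L^4}^4-\|\varphi(T_n)\|_{L^4}^4-\|w_n(T_n)\|_{L^4}^4\to0,\tag{6.2}
$$
and that $\langle w_n(T_n),\varphi(T_n)\rangle\to0$ if $\mathcal H=H^1$.

Suppose first that $T_*<\infty$. Then $\varphi(T_n)\to\varphi(T_*)$ in $\mathcal H$. Also $w_n(T_n)\to0$ weakly in $\mathcal H$ and, along a subsequence, almost everywhere. The claims follow, using the Brezis–Lieb lemma [4] for the $L^4$ norms.

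Now suppose that $T_*=\infty$. Let $\psi\in\mathcal S_0$ and $t_1\ge1$. Since $u_n(t_1)\rightharpoonup\varphi(t_1)$, Corollary 3.2 gives
$$
\limsup_{n\to\infty}\big|\langle e^{-iT_n\Delta}u_n(T_n)-e^{-it_1\Delta}\varphi(t_1),\psi\rangle\big|\lesssim t_1^{-1/2}.
$$
Letting $t_1\to\infty$ and using the density of $\mathcal S_0$, we see that $e^{-iT_n\Delta}u_n(T_n)\rightharpoonup f_+$ in $\mathcal H$. On the other hand, $e^{-iT_n\Delta}\varphi(T_n)\to f_+$ strongly. This proves the claims about the inner products. The second part of (6.2) holds because $\|\varphi(T_n)\|_{L^4}\to0$.

Finally, (6.2) and $E_S(\varphi(T_n))=E_S(f)$ give (6.1). If $\mathcal H=H^1$, conservation of mass gives
$$
\|w_n(T_n)\|_{L^2}^2=\|f_n\|_{L^2}^2-\|f\|_{L^2}^2-2\operatorname{Re}\langle w_n(T_n),\varphi(T_n)\rangle\to0 .\qquad∎
$$

When $g_n\to g$ in $L^2$, we write $r_n(t)=N_n(t)-e^{i\alpha_nt|\nabla|}h$. Note that $r_n(0)\to0$ in $L^2$.

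**Corollary 6.2.** *In the setting of Proposition 6.1, suppose that $g_n\to g$ in $L^2$. Suppose further that $d=4$, or $h=0$, or $\log(2+T_n)=o(\alpha_n)$. Then*
$$
E_S(w_n(T_n))+\tfrac14\|r_n(T_n)\|_{L^2}^2\longrightarrow0 .
$$

*Proof.* We first show that
$$
\|N_n(T_n)\|_{L^2}^2=\|h\|_{L^2}^2+\|r_n(T_n)\|_{L^2}^2+o(1).\tag{6.3}
$$
This is trivial if $h=0$. In the other two cases, Corollary 4.2 and density show that $e^{-i\alpha_nT_n|\nabla|}r_n(T_n)\rightharpoonup0$ in $L^2$, which gives (6.3).

By conservation of energy,
$$
E_S(u_n(T_n))+\tfrac14\|N_n(T_n)\|_{L^2}^2=E_Z(f_n,g_n)=E_S(f)+\tfrac14\|h\|_{L^2}^2+o(1).
$$
Inserting (6.1) and (6.3) completes the proof. ∎

## 7. Proofs of the main results

The system (1.1) is invariant under $(u,V)(t)\mapsto(\bar u,\bar V)(-t)$, and the same holds for (1.2). We may therefore assume that $I\subset[0,\infty)$ and $I\neq\{0\}$. Let $I_n$ be the set of times in $I$ which lie in the maximal interval of existence of $(u_n,V_n)$.

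### 7.1. Proof of Theorem 1.1

The function
$$
D_n(t)=\|\nabla w_n(t)\|_{L^2}+\|r_n(t)\|_{L^2}
$$
is continuous on $I_n$, and $D_n(0)\to0$. By the Sobolev inequality, if $\delta>0$ is small and $\|\nabla w\|_{L^2}\le\delta$, then
$$
\|w\|_{L^4}\le\delta_1,\qquad E_S(w)\ge\tfrac14\|\nabla w\|_{L^2}^2 .
$$

Fix such a $\delta$. Suppose that, along a subsequence, there is a first time $T_n\in I_n$ with $D_n(T_n)=\delta$. Then the hypotheses of Proposition 6.1 hold on $[0,T_n]$, where we use conservation of mass if $\mathcal H=H^1$. Corollary 6.2 gives $D_n(T_n)\to0$, a contradiction. As $\delta$ can be arbitrarily small, $\sup_{I_n}D_n\to0$.

If $\mathcal H=H^1$, Proposition 6.1 applied to arbitrary $T_n\in I_n$ also gives $\sup_{I_n}\|w_n\|_{L^2}\to0$. Moreover, the function
$$
\rho_n:=V_n+|\varphi|^2-e^{i\alpha_nt|\nabla|}h=r_n+|\varphi|^2-|u_n|^2
$$
tends to zero in $L^\infty_t(I_n,L^2_x)$. This proves (1.4) with $I_n$ in place of $I$.

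We next show that $I_n=I$ for large $n$. Write $h=h'+h''$ with $\|h'\|_{L^2}\le\delta_0/2$ and $h''\in\mathcal S_0$. On $I_n$ we have
$$
V_n=\big(\rho_n+e^{i\alpha_nt|\nabla|}h'\big)+\big(e^{i\alpha_nt|\nabla|}h''-|\varphi|^2\big).
$$
For large $n$, the first bracket has norm at most $\delta_0$ in $L^\infty_tL^2_x$. The second lies in $L^2_tL^4_x$, by (2.3) and since $\varphi\in L^4_tL^8_x$. For each fixed $n$, the solution is bounded in $H^1\times L^2$ on $I_n$, by (1.4) and conservation of mass.

Hence Proposition 5.1 applies with $T=\sup I_n$. If $T<\infty$, the solution extends beyond $T$, which forces $I_n=I$. If $T=\infty$, then $I_n=I=[0,\infty)$ and the limit $(f_{n,+},g_{n,+})$ exists in $H^1\times L^2$.

In the latter case $\||\varphi(t)|^2\|_{L^2}\to0$ as $t\to\infty$. Therefore $\|f_{n,+}-f_+\|_{\mathcal H}+\|g_{n,+}-h\|_{L^2}$ is bounded by the supremum in (1.4), and so tends to zero. ∎

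### 7.2. Proof of Theorem 1.2

On any interval $[0,T]\subset I_n$ on which $\|w_n\|_{L^4}\le1$, the identity
$$
\tfrac12\|\nabla u_n\|_{L^2}^2+\tfrac14\|N_n\|_{L^2}^2=E_Z(f_n,g_n)+\tfrac14\|u_n\|_{L^4}^4
$$
and conservation of mass bound $(u_n,V_n)$ in $H^1\times L^2$, uniformly in $n$ and $T$.

Suppose that, along a subsequence, there is a first time $T_n\in I_n$ with $\|w_n(T_n)\|_{L^4}=1$. Proposition 6.1 gives $\|w_n(T_n)\|_{L^2}\to0$. This contradicts the inequality
$$
\|w\|_{L^4}^4\lesssim\|w\|_{L^2}\|\nabla w\|_{L^2}^3 .
$$
Hence, for large $n$, the solutions are uniformly bounded in $H^1\times L^2$ on $I_n$. By Theorem 2.2 (1), $I_n=I$.

Applying Proposition 6.1 to arbitrary $T_n\in I$, we obtain $\sup_I\|w_n\|_{L^2}\to0$. By interpolation, the same holds in $H^s$ for $s<1$, and in $L^4$.

Finally, suppose that $g_n\to g$. Take arbitrary $T_n\in I$, with $T_n\le\tau_n$ if $h\ne0$. Since $\|w_n(T_n)\|_{L^4}\to0$, Corollary 6.2 gives
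$$
\|\nabla w_n(T_n)\|_{L^2}+\|r_n(T_n)\|_{L^2}\to0 .
$$
As in Section 7.1, this implies the remaining claims. ∎

### 7.3. Proof of Theorem 1.3

Let $\gamma\neq0$ be such that $\widehat\gamma\in C_0^\infty(\{|\xi|<1\})$ is even and non-negative. Then $\gamma$ is real. The continuous function
$$
m(y)=\int\gamma(x)\gamma(x-ye_1)\gamma(x-2ye_1)\,dx
$$
satisfies $m(0)>0$. Fix $\theta>0$ with $\int_0^\theta m\,dy>0$, and set
$$
\alpha_n=2^{n+4},\qquad t_n=\theta/\alpha_n,\qquad f=\gamma,\qquad g=\sum_{k\ge1}k^{-1}e^{-i\alpha_kx_1}\gamma\in L^2 .
$$
By Theorems 1.1 and 1.2, for large $n$ the solutions exist on a fixed interval $[0,T]$ and are uniformly bounded there in $H^1\times L^2$.

Let $s>1$, and suppose that $\sup_{[0,t_n]}\|u_n\|_{H^s}\lesssim1$ along a subsequence. We drop the index $n$ from $u_n$, $V_n$ and $\alpha_n$, and restrict to $0\le t\le t_n$. Let $\Psi(t)=e^{it\Delta}(e^{i\alpha x_1}\gamma)$. Since $\langle f,\Psi(0)\rangle=0$,
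$$
\Big|\int_0^{t_n}\langle vu,\Psi\rangle\,dt\Big|=|\langle u(t_n),\Psi(t_n)\rangle|\lesssim\alpha^{-s}.\tag{7.1}
$$
We now compute the integrand.

As $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-1}$, we have $\|u(t)-f\|_{L^2}\lesssim\alpha^{-1/2}$. Also $\|\Psi\|_{L^\infty}\lesssim1$. Hence
$$
\langle vu,\Psi\rangle=\langle v,\gamma\Psi\rangle+O(\alpha^{-1/2}).
$$

Next we use the Duhamel formula
$$
V(t)=e^{i\alpha t|\nabla|}g+i\alpha\int_0^te^{i\alpha(t-t')|\nabla|}|\nabla||u|^2\,dt'.
$$
The Fourier transform of $\gamma\Psi$ is supported in $\{|\xi-\alpha e_1|\le2\}$. By Bernstein's inequality, $\||\nabla|e^{i\sigma|\nabla|}(\gamma\Psi)\|_{L^\infty}\lesssim\alpha$ for all $\sigma\in\mathbb R$. Moreover,
$$
\|P_{>\alpha/4}|u|^2\|_{L^1}\lesssim\|u\|_{L^2}\|P_{>\alpha/16}u\|_{L^2}\lesssim\alpha^{-s}.
$$
Thus the Duhamel term contributes $O(\alpha^2t_n\alpha^{-s})=O(\alpha^{1-s})$ to $\langle v,\gamma\Psi\rangle$.

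By the Fourier supports, the only part of $\operatorname{Re}(e^{i\alpha t|\nabla|}g)$ which contributes is $\frac1{2n}e^{-i\alpha t|\nabla|}(e^{i\alpha x_1}\gamma)$. Expanding the symbols around $\xi=\alpha e_1$ gives, with errors $O(t)$ in $L^2$,
$$
e^{-i\alpha t|\nabla|}(e^{i\alpha x_1}\gamma)\approx e^{i\alpha x_1-i\alpha^2t}\gamma(x-\alpha te_1),\qquad\Psi(t)\approx e^{i\alpha x_1-i\alpha^2t}\gamma(x-2\alpha te_1).
$$
The two phases agree, and we conclude that
$$
\langle vu,\Psi\rangle=\frac{m(\alpha t)}{2n}+O\big(\alpha^{-1/2}+\alpha^{1-s}\big).
$$
Since $\alpha=2^{n+4}$, the error is $o(1/n)$. The left hand side of (7.1) is therefore at least $c/(n\alpha)$ for some $c>0$ and all large $n$. This contradicts (7.1), because $s>1$. ∎
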